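\documentclass[10pt,DIV=10,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Stability of standing waves in the Kuramoto model through Landau damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
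\maketitle

\begin{abstract}
For a bimodal velocity distribution, the Kuramoto model is expected to settle into a standing wave, a time-periodic state with two counter-rotating clusters. Away from its onset, the stability of this state was supported by numerical evidence. We prove that every linearly stable periodic state is nonlinearly stable under Sobolev regularity, and we verify the linear stability in two cases. For two Lorentzian peaks and all values of the parameters, there is at most one standing wave and it is stable. For two widely separated peaks of a general shape, including Gaussians, a stable standing wave exists. The proofs work with the nonlinear Volterra equation of the order parameter.
\end{abstract}

\section{Introduction}

In the Kuramoto model \cite{K84}, $N$ oscillators with phases $\theta_i\in\T=\R/2\pi\mathbb{Z}$ and velocities $\omega_i\in\R$ interact with strength $K>0$ through
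\[
\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i).
\]
As $N\to\infty$, the population becomes a probability measure $f(t)$ on $\T\times\R$ solving
\begin{equation}\label{eq:pde}
\partial_tf+\partial_\theta\Big(\big[\omega+K\,\Im(r(t)\ee^{-\ii\theta})\big]f\Big)=0,
\qquad r(t)=\int\ee^{\ii\theta}\,\dd f(t),
\end{equation}
where $r$ is the order parameter. This equation is globally well-posed \cite{L05} and conserves the velocity distribution $g$, the marginal of $f$ in $\omega$.

There is no dissipation in \eqref{eq:pde}, and relaxation takes place only weakly, by Landau damping. This has been proved for the homogeneous state \cite{C15,FGG16,D16} and for partially locked states, with analytic regularity in \cite{DFG18} and with Sobolev regularity in \cite{D17}. All these states are stationary in some rotating frame; see the review \cite{DF18}.

This work concerns states that are stationary in no frame. Consider
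\begin{equation}\label{eq:bimodal}
g(\omega)=\tfrac12g_0(\omega-\Omega)+\tfrac12g_0(\omega+\Omega),\qquad\Omega>0,
\end{equation}
with an even density $g_0$. Kuramoto \cite[pp.~75--76]{K84} predicted that each peak can form its own locked cluster. The two clusters rotate in opposite directions, and $r$ oscillates on a line through the origin. Crawford \cite{Cr94} called this state a \emph{standing wave} and studied its onset by amplitude equations. For analytic $g$, Chiba \cite{C16} obtained it near the onset by a centre manifold reduction.

The closest work away from the onset is by Martens, Barreto, Strogatz, Ott, So and Antonsen \cite{M09}. For Lorentzian peaks they restrict \eqref{eq:pde} to the Ott--Antonsen manifold \cite{OA08}, which attracts analytic data \cite{OA09,DF18}. This gives an ODE in $\R^4$, and the standing wave is a limit cycle in an invariant plane. They leave open the sign of its transverse Floquet exponent, which they compute numerically \cite[Section~IV\,B]{M09}. For Gaussian peaks there is no reduction to an ODE, and they find the standing wave by simulation. Periodic orbits on the Ott--Antonsen manifold are also studied in \cite{O22}.

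We prove the stability of standing waves for the full equation \eqref{eq:pde}, with no smallness of the amplitude and no symmetry of the perturbation. The main idea comes from Dietert \cite{D17}. Perturbations are transported with the full nonlinear order parameter, since the decay under this transport does not depend on the order parameter. The nonlinearity then enters through the kernel of a Volterra equation, where it loses no regularity. In \cite{D17} this kernel is close to a convolution kernel and there is one neutral direction. Here it is periodic and there are two, and we close the bootstrap by compactness.

Perturbations are measured in the norm of \cite{D17}. For a real measure $v$ on $\T\times\R$ let
\[
\|v\|_b^2=\sum_{\ell\ge1}\frac1\ell\int_0^\infty\big(|V_\ell(\xi)|^2+|V_\ell'(\xi)|^2\big)(1+\xi)^{2b}\,\dd\xi,
\qquad V_\ell(\xi)=\int\ee^{\ii\ell\theta+\ii\xi\omega}\,\dd v.
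\]
The regularity of $g$ is described by classes $\cG_m$, defined in Section~\ref{sec:overview}. We have $g\in\cG_m$ if $(1+|\omega|)g^{(j)}\in L^1$ for all $j\le n$ and some $n>m$. Sums of Lorentzians belong to every $\cG_m$. Periodic states and their linear stability are also defined in Section~\ref{sec:overview}.

\begin{theorem}\label{thm:main}
Let $b>1$, $m>b+5$ and $g\in\cG_m$. Let $f_*$ be a periodic state with order parameter $r_*$ which is linearly stable in the sense of Definition~\ref{def:stable}. Then there are $\delta,C>0$ with the following property. If $f_\init$ is a probability measure with velocity distribution $g$ and
\[
\varepsilon:=\|f_\init-f_*(0)\|_b\le\delta,
\]
then there are $\alpha,\tau\in\R$ such that the solution $f$ of \eqref{eq:pde} with data $f_\init$ satisfies, for $t\ge0$,
\[
|r(t)-\ee^{\ii\alpha}r_*(t+\tau)|\le C\varepsilon(1+t)^{1-b},
\qquad
|\ee^{\ii\alpha}r_*(t+\tau)-r_*(t)|\le C\varepsilon.
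\]
Moreover, $f(t,\theta,\omega)-f_*(t+\tau,\theta-\alpha,\omega)$ tends weakly to $0$ as $t\to\infty$.
\end{theorem}

A standing wave is a periodic state whose order parameter is real and not constant. The next two results verify the hypothesis of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lorentz}
Let $g$ be given by \eqref{eq:bimodal} with $g_0(\omega)=\Delta/(\pi(\omega^2+\Delta^2))$. For all $K,\Delta,\Omega>0$ there is, up to time translation, at most one standing wave, and it is linearly stable. It exists whenever $K>4\Delta$ and there is no partially locked state with real order parameter, and in particular whenever $4\Delta<K\le2\Omega$.
\end{theorem}

\begin{theorem}\label{thm:separated}
Let $g_0\in\cG_m$ be even, with $m>6$. Assume that \eqref{eq:pde} with distribution $g_0$ and coupling $K/2$ has a linearly stable stationary state with order parameter $\rho>0$. Then for all large $\Omega$, equation \eqref{eq:pde} with distribution \eqref{eq:bimodal} and coupling $K$ has a linearly stable standing wave. As $\Omega\to\infty$, it satisfies
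\[
\sup_t|r_*(t)-\rho\cos Wt|\to0\qquad\text{with}\qquad W-\Omega\to0.
\]
For a Gaussian $g_0$ the assumption holds for every $K>4/(\pi g_0(0))$.
\end{theorem}

Theorem~\ref{thm:lorentz} answers the question of \cite{M09} on the transverse exponent. It includes the region where the standing wave coexists with a partially locked state. Theorem~\ref{thm:separated} confirms Kuramoto's picture of two clusters for separated peaks. The stability statements are local: we do not prove the conjecture of \cite{M09} that there are no further attractors. We have not optimised the condition on $m$.

\section{Overview and setup}\label{sec:overview}

Let $\HH$ be the upper half-plane and $h(\omega)=\min\{1,\Im\omega\}$. We write $g\in\cG_m$ if there is a complex measure $\mu$ on $\HH$ with
\begin{equation}\label{eq:mu}
\int_\R\Phi\,g\,\dd\omega=\int_\HH\Phi\,\dd\mu\quad\text{for all }\Phi\in H^\infty(\HH),
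\qquad
\int_\HH\frac{1+|\omega|}{h(\omega)^m}\,\dd|\mu|<\infty.
\end{equation}
On $\R$, the function $\Phi$ stands for its boundary values. For a Lorentzian, $\mu$ is a Dirac mass. For $g$ with $n>m$ derivatives as in the introduction, apply Taylor's formula at $y=1$ to $y\mapsto\int\Phi(x+\ii y)g(x)\,\dd x$ and integrate by parts. This gives \eqref{eq:mu} with
\[
\dd\mu(x+\ii y)=\sum_{j<n}\frac{\ii^j}{j!}g^{(j)}(x)\,\dd x\,\delta_1(\dd y)
+\frac{\ii^ny^{n-1}}{(n-1)!}g^{(n)}(x)\,\mathbf 1_{0<y<1}\,\dd x\,\dd y.
\]
From now on $m>6$.

Along the characteristics of \eqref{eq:pde}, $z=\ee^{\ii\theta}$ solves
\begin{equation}\label{eq:riccati}
\dot z=\ii\omega z+\frac K2\big(r-\bar rz^2\big).
\end{equation}
For real $\omega$ the flow consists of M\"obius automorphisms of the unit disc \cite{MMS09}. As in \cite{OA08}, we also allow $\omega\in\HH$. A \emph{field} is a measurable function $r$ with $|r|\le2$, defined on $\R$ or on a half-line $(-\infty,t_0]$.

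\begin{lemma}\label{lem:riccati}
There is $c_0>0$, depending only on $K$, such that for every field $r$ and every $\omega\in\HH$, equation \eqref{eq:riccati} has exactly one solution $z=z[r](\cdot,\omega)$ that stays in the closed unit disc on the whole domain of $r$. It is holomorphic in $\omega$. With $h=h(\omega)$ and $E(t,s)=\exp\int_s^t(\ii\omega-K\bar rz)$, it satisfies
\begin{equation}\label{eq:E}
|z|^2\le1-c_0h,\qquad |E(t,s)|\le\frac{\ee^{-h(t-s)}}{c_0h}\quad\text{for }s\le t.
\end{equation}
\end{lemma}

The response of the population to a field, and its linearisation, are
\[
\cR[r](t)=\int_\HH z[r](t,\omega)\,\dd\mu,\qquad
\cK[r]\eta(t)=\int_\HH\zeta[r,\eta](t,\omega)\,\dd\mu,
\]
where
\[
\zeta[r,\eta](t,\omega)=\frac K2\int_{-\infty}^tE(t,s)\big(\eta(s)-z(s)^2\,\overline{\eta(s)}\big)\,\dd s.
\]
Both commute with rotations and time translations. By \eqref{eq:mu} we have $|\cR[r]|\le1$. Identifying $\C$ with $\R^2$, we write $\cK[r]\eta(t)=\int_{-\infty}^tk(t,s)\eta(s)\,\dd s$ with a real $2\times2$ matrix $k$.

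\begin{lemma}\label{lem:response}
Let $g\in\cG_m$. The following holds with a constant $C$ independent of the fields.
\begin{enumerate}
\item[(i)] $\cR[r]$ is $C$-Lipschitz, and it is $C^1$ if $r$ is continuous. Moreover, $\|k(t,s)\|\le C(1+t-s)^{1-m}$ and
\[
\Big|\frac{\dd}{\dd t}\cK[r]\eta(t)\Big|\le C|\eta(t)|+C\int_{-\infty}^t(1+t-s)^{1-m}|\eta(s)|\,\dd s.
\]
\item[(ii)] For two fields $r_0,r_1$ let $\eta=r_1-r_0$. Then
\[
z[r_1]-z[r_0]=\int_0^1\zeta[r_0+\sigma\eta,\eta]\,\dd\sigma,\qquad
\cR[r_1]-\cR[r_0]=\int_0^1\cK[r_0+\sigma\eta]\eta\,\dd\sigma.
\]
\item[(iii)] Let $r_j\rightharpoonup r$ and $\eta_j\rightharpoonup\eta$ weakly-$*$ in $L^\infty$ on bounded intervals, where the $r_j$ are fields and $\sup_j|\eta_j(s)|=O((1+|s|)^\beta)$ for some $\beta<m-2$. Then $z[r_j](\cdot,\omega)\to z[r](\cdot,\omega)$, $\cR[r_j]\to\cR[r]$ and $\cK[r_j]\eta_j\to\cK[r]\eta$, locally uniformly in time.
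\end{enumerate}
\end{lemma}

To a field $r$ we associate the measure $f[r](t)$ with marginal $g$ whose conditional law at $\omega$ is the Poisson measure with parameter $z[r](t,\omega)$. This law has moments $\int\ee^{\ii\ell\theta}=z[r](t,\omega)^\ell$ for $\ell\ge0$, and it is a Dirac mass where $|z[r]|=1$. M\"obius automorphisms act on Poisson measures through their parameter. Hence $f[r]$ is transported by \eqref{eq:riccati}, and its order parameter is $\cR[r]$.

A \emph{periodic state} is a solution $f_*=f[r_*]$, where $r_*$ is a $T$-periodic field with
\[
r_*=\cR[r_*].
\]
Such an $r_*$ is $C^1$. The constant $r_*\ne0$ give the partially locked states of \cite{DFG18,D17}.

The next lemma is a dual form of the transport estimate of \cite{D17}. Its constant does not depend on the order parameter.

\begin{lemma}\label{lem:transport}
Let $r^0$ be a field on $(-\infty,0]$. Let $f$ solve \eqref{eq:pde} with data $f_\init$ of marginal $g$, and let $\varepsilon=\|f_\init-f[r^0](0)\|_b<\infty$. Extend the order parameter $r$ of $f$ by $r^0$ to negative times. Then for $\ell\ge1$, $t\ge0$ and $\xi\ge-t$,
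\[
\Big|\int\ee^{\ii\ell\theta+\ii\xi\omega}\,\dd\big(f(t)-f[r](t)\big)\Big|\le\sqrt\ell\,(1+t+\xi)^{-b}\varepsilon.
\]
\end{lemma}

Taking $r^0=0$ and letting $t\to\infty$ along multiples of the period shows that every periodic solution of \eqref{eq:pde} with $\|f(0)\|_b<\infty$ is a periodic state in our sense. Taking $r^0=r_*$, $\ell=1$ and $\xi=0$ gives the nonlinear Volterra equation
\begin{equation}\label{eq:volterra}
r=\cR[r]+F\ \text{ on }\R,\qquad F(t)=0\ \ (t<0),\qquad|F(t)|\le\varepsilon(1+t)^{-b}\ \ (t\ge0).
\end{equation}
The forcing $F$ depends on $r$, but only its bound will be used.

The linearisation of \eqref{eq:volterra} is
\begin{equation}\label{eq:linear}
\eta=\cK[r_*]\eta.
\end{equation}
The symmetries produce the compact family of solutions $\cM=\{\ee^{\ii\alpha}r_*(\cdot+\tau):\alpha,\tau\in\R\}$ of $r=\cR[r]$. By Lemma~\ref{lem:response}(ii) and (iii), its tangent space
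\[
\cN=\operatorname{span}_\R\{\ii r_*,\dot r_*\}
\]
consists of solutions of \eqref{eq:linear}. We regard \eqref{eq:linear} as an equation for $\R^2$-valued functions, complexify it, and write $\cN_\C$ for the complexification of $\cN$.

\begin{definition}\label{def:stable}
The periodic state is linearly stable if $\cN_\C$ contains every solution of \eqref{eq:linear} of the form $\ee^{\lambda t}(p_0(t)+tp_1(t))$, where $\Re\lambda\ge0$ and $p_0,p_1:\R\to\C^2$ are continuous and $T$-periodic.
\end{definition}

This is the usual Floquet condition. It is equivalent to a Liouville property.

\begin{proposition}\label{prop:liouville}
The periodic state is linearly stable if and only if, for every $t_0$, each continuous solution of \eqref{eq:linear} on $(-\infty,t_0]$ with $|\eta(t)|=O(1+|t|)$ belongs to $\cN$.
\end{proposition}

The distance to a family of solutions is measured locally in time. Let $\mathcal P$ be a compact family or a finite-dimensional space of continuous functions with a common period at most $L$. For a continuous function $u$, define its \emph{deviation} from $\mathcal P$ by
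\[
d(t)=\min_{p\in\mathcal P}\ \sup_{s\in[t-2L,t]}|u(s)-p(s)|,
\]
and let $p_t$ be a minimiser. The intervals for $t$ and $t-L$ share a full period. Therefore
\begin{equation}\label{eq:chain}
\|p_t-p_{t-L}\|_\infty\le d(t)+d(t-L),\qquad
|u(s)-p_t(s)|\le2\sum_{0\le l\le(t-s)/L}d(t-lL)\quad(s\le t),
\end{equation}
where the second bound follows by summing the first.

\begin{proposition}\label{prop:bootstrap}
Under the assumptions of Theorem~\ref{thm:main} there are $\delta,C>0$ with the following property. Let $r$ be a field that equals $r_*$ for $t<0$ and satisfies \eqref{eq:volterra} with $\varepsilon\le\delta$. Then the deviation of $\cR[r]$ from $\cM$, with $L=T$, satisfies $d(t)\le C\varepsilon(1+t)^{-b}$ for $t\ge0$.
\end{proposition}

If the bootstrap estimate behind this proposition failed, we could rescale the deviation at the worst time. The limit would be a solution of \eqref{eq:linear} with linear growth that is not in $\cN$. Such reductions to a Liouville property are familiar from elliptic regularity \cite{S97} and from the stability of solitons \cite{MM01}.

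Sections~\ref{sec:transport} and~\ref{sec:linear} prove the lemmas and Proposition~\ref{prop:liouville}. Sections~\ref{sec:lorentz} and~\ref{sec:separated} treat the two families of standing waves. Section~\ref{sec:bootstrap} proves Proposition~\ref{prop:bootstrap} and Theorem~\ref{thm:main}.

\section{Estimates for the nonlinear transport}\label{sec:transport}

\begin{proof}[Proof of Lemma~\ref{lem:riccati}]
Equation \eqref{eq:riccati} gives
\begin{equation}\label{eq:modulus}
\frac{\dd}{\dd t}|z|^2=-2\,\Im\omega\,|z|^2+K\,\Re(\bar rz)(1-|z|^2).
\end{equation}
Let $c_0=\min\{1/2,1/(4K)\}$. For $1-c_0h\le|z|^2\le1$ the right-hand side is at most $-h/2$. So the disc $D=\{|z|^2\le1-c_0h\}$ is forward invariant. It also contains every solution that stays in the closed unit disc for all past times.

For a solution in $D$, \eqref{eq:modulus} yields
\[
\Re(\ii\omega-K\bar rz)\le-h+\frac{\dd}{\dd t}\log(1-|z|^2),
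\]
which proves the bound on $E$. Now $E(t,s)$ is the derivative of the flow from $s$ to $t$, and $D$ is convex. Hence this flow is Lipschitz on $D$ with constant $\ee^{-h(t-s)}/(c_0h)$. This gives the uniqueness. It also shows that the solutions started from $0$ at time $-N$ converge as $N\to\infty$, locally uniformly in $\omega\in\HH$. They are holomorphic in $\omega$, and so is their limit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
For $0<h\le1$ and $\tau\ge0$ we have $h^{-1}\ee^{-h\tau}\le Ch^{-m}(1+\tau)^{1-m}$. Moreover, $|\dot z|\le|\omega|+2K$ and
\begin{equation}\label{eq:zeta}
\dot\zeta=(\ii\omega-K\bar rz)\zeta+\frac K2(\eta-z^2\bar\eta).
\end{equation}
Integrating against $|\mu|$ and using \eqref{eq:mu} and \eqref{eq:E} gives (i).

For (ii), take the solution with field $r_0+\sigma\eta$ started from $0$ at time $-N$. Its derivative in $\sigma$ solves \eqref{eq:zeta} with zero data. Integrate in $\sigma$ and let $N\to\infty$, using \eqref{eq:E}.

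For (iii), fix $\omega$. The functions $z[r_j]$ are uniformly Lipschitz. Any locally uniform limit solves \eqref{eq:riccati} with field $r$, because each product in the integrated equation pairs a weakly convergent factor with a uniformly convergent one. By uniqueness, $z[r_j]\to z[r]$. Then the factors $E$ converge locally uniformly, and \eqref{eq:E} gives $\zeta[r_j,\eta_j](t)\to\zeta[r,\eta](t)$. Since $\beta<m-2$, we can integrate against $\mu$ by dominated convergence. The convergence is locally uniform by (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
Let $v=f_\init-f[r^0](0)$, and let $v_j\in L^1(\R)$ be the density of $\int_\T\ee^{\ii j\theta}v(\dd\theta,\cdot)$. Then $v_0=0$. For $\Im\omega\ge0$ let $M_\omega$ be the flow of \eqref{eq:riccati} from time $0$ to time $t$, and expand
\[
M_\omega(u)^\ell=\sum_{j\ge0}m_j(\omega)u^j,\qquad|u|<1.
\]
Both $f$ and $f[r]$ are transported by this flow. So the quantity to be estimated is
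\begin{equation}\label{eq:sum}
\int M_\omega(\ee^{\ii\theta})^\ell\,\ee^{\ii\xi\omega}\,\dd v
=\lim_{\varrho\uparrow1}\sum_{j\ge1}\varrho^j\int_\R m_jv_j\,\ee^{\ii\xi\omega}\,\dd\omega.
\end{equation}

We use two facts about the coefficients. For real $\omega$, the map $M_\omega^\ell$ covers the disc $\ell$ times, so the area formula gives $\sum_jj|m_j(\omega)|^2=\ell$. For $\Im\omega\ge0$ we have $M_\omega'=\exp\int_0^t(\ii\omega-K\bar rz)$, so $|\ee^{-\ii\omega t}M_\omega'|\le\ee^{Kt}$. Hence $\ee^{-\ii\omega t}m_j\in H^\infty(\HH)$ for $j\ge1$.

Let $n\in H^\infty(\HH)$ and $w\in L^1(\R)$, and assume that $U(s)=\int\ee^{\ii s\omega}w\,\dd\omega$ lies in $H^1(0,\infty)$. We claim that
\begin{equation}\label{eq:duality}
\Big|\int_\R nw\,\dd\omega\Big|\le\Big(\frac1{2\pi}\int_\R\frac{|n|^2}{1+\omega^2}\,\dd\omega\Big)^{1/2}\|U-U'\|_{L^2(0,\infty)}.
\end{equation}
By the Paley--Wiener theorem, $n/(1-\ii\omega)=\int\ee^{\ii\omega s}N(s)\,\dd s$ with $N\in L^2(\R)$ supported in $[0,\infty)$. If $N\in H^1(\R)\cap W^{1,1}(\R)$, then
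\[
\int nw=\int_0^\infty(N+N')U=\int_0^\infty N(U-U'),
\]
and \eqref{eq:duality} follows from Plancherel's theorem. This case applies to $n(\omega+\ii\sigma)/(1-\ii\sigma\omega)$ for $\sigma>0$, which is bounded, holomorphic and $O(1/|\omega|)$ in a larger half-plane. Letting $\sigma\downarrow0$ proves the claim.

Apply \eqref{eq:duality} with $n=\ee^{-\ii\omega t}m_j$ and $w=\ee^{\ii(t+\xi)\omega}v_j$, so that $U=V_j(t+\xi+\cdot)$. By the Cauchy--Schwarz inequality in $j$, the modulus of \eqref{eq:sum} is at most
\[
\Big(\frac\ell2\Big)^{1/2}\Big(\sum_{j\ge1}\frac2j\int_{t+\xi}^\infty|V_j|^2+|V_j'|^2\Big)^{1/2}
\le\sqrt\ell\,(1+t+\xi)^{-b}\varepsilon.\qedhere
\]
\end{proof}

\begin{remark}
Although $f_*$ may be singular, the neighbourhood in Theorem~\ref{thm:main} contains densities as smooth as $g$. Replace the Poisson parameter $z[r_*](0,\omega)$ by $z[r_*](0,\omega+\ii\sigma)$ with $\sigma>0$. By \eqref{eq:mu}, the resulting density has $V_\ell(\xi)=\int z[r_*](0,\omega+\ii\sigma)^\ell\ee^{\ii\xi\omega}\,\dd\mu$ for $\xi\ge0$. By \eqref{eq:E}, the integrand, as a function of $(\ell,\xi)$, has norm at most $C(1+|\omega|)h^{-b-1}$. By dominated convergence, these densities tend to $f_*(0)$ in $\|\cdot\|_b$ as $\sigma\downarrow0$.
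\end{remark}

\section{The linearised Volterra equation}\label{sec:linear}

We cut time into periods and divide out the zero of the resulting symbol. For convolution equations this device goes back to \cite{JSW82}.

\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
The solutions in Definition~\ref{def:stable} grow at most linearly as $t\to-\infty$. So the Liouville property, applied to real and imaginary parts, implies linear stability.

Conversely, assume linear stability. Let $X=C([0,T];\C^2)$ and cut a function $\eta$ into blocks $\eta_j=\eta(t_0+jT+\cdot)\in X$. Since $k(t+T,s+T)=k(t,s)$, equation \eqref{eq:linear} becomes
\[
\eta_j=\sum_{l\ge0}k_l\,\eta_{j-l}.
\]
By Lemma~\ref{lem:response}(i), the operators $k_l$ on $X$ are compact and $\|k_l\|\le C(1+l)^{1-m}$. For $|w|\le1$ put $A(w)=\Id-\sum_lk_lw^l$.

The operator $A(0)$ is invertible, because $k_0$ is a Volterra operator with bounded kernel. If $w\ne0$ and $A(w)\varphi=0$, then the blocks $w^{-j}\varphi$ define a solution of \eqref{eq:linear} on $\R$. It is continuous because it equals $\cK[r_*]\eta$, and it has the form $\ee^{\lambda t}p_0(t)$ with $\ee^{\lambda T}=1/w$. By linear stability and the Fredholm alternative, $A(w)$ is invertible for $w\ne1$, and $\ker A(1)$ consists of the blocks of $\cN_\C$.

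Let $\Pi$ be a bounded projection onto $\ker A(1)$. Since $A(1)\Pi=0$, we have
\[
B(w):=A(w)\Big(\frac{\Pi}{1-w}+\Id-\Pi\Big)
=\sum_{l\ge1}k_l(1+w+\dots+w^{l-1})\Pi+A(w)(\Id-\Pi).
\]
The Taylor coefficients of $B$ are $O(l^{2-m})$. As $m>6$, the function $B$ is $C^3$ on the closed disc. It is invertible for $w\ne1$.

The operator $B(1)$ is a compact perturbation of $\Id$, and we show that it is injective. Let $B(1)\varphi=0$, and put $\varphi_1=\Pi\varphi$ and $\varphi_0=\varphi-\varphi_1$. Then $A(1)\varphi_0+\sum_llk_l\varphi_1=0$. This says that the blocks $\varphi_0+j\varphi_1$ define a solution of \eqref{eq:linear}, which has the form $p_0+tp_1$. By linear stability it lies in $\cN_\C$. Hence $\varphi_1=0$ and $\varphi_0\in\ker A(1)\cap\ker\Pi=\{0\}$.

It follows that
\[
S(w)=\big(\Pi+(1-w)(\Id-\Pi)\big)B(w)^{-1}=\sum_{l\ge0}S_lw^l
\]
is holomorphic in the open disc and $C^3$ on the closed disc. Thus $\|S_l\|=O(l^{-3})$, and $S(w)A(w)=(1-w)\Id$.

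Now let $\eta$ solve \eqref{eq:linear} on $(-\infty,t_0]$ with at most linear growth. For $j\le-1$,
\[
\eta_j-\eta_{j-1}=\sum_{l\ge0}S_l\Big(\eta_{j-l}-\sum_{l'\ge0}k_{l'}\eta_{j-l-l'}\Big)=0,
\]
where the double series converges absolutely. So $\eta$ is periodic, its block lies in $\ker A(1)$, and $\eta\in\cN$.
\end{proof}

\begin{remark}\label{rem:stationary}
For constant $r_*\ne0$, the kernel is a convolution kernel with Laplace transform $\hat k(\lambda)$. Suppose that the only zero of $\det(\Id-\hat k(\lambda))$ in $\Re\lambda\ge0$ is a simple zero at $0$. Then the state is linearly stable.

Indeed, expanding $p$ in a Fourier series shows that every solution $\ee^{\lambda t}p(t)$ is a constant in $\ker(\Id-\hat k(0))=\cN_\C$. For a solution $\eta=\ee^{\lambda t}(p_0+tp_1)$, the function $\ee^{-\lambda T}\eta(\cdot+T)-\eta=T\ee^{\lambda t}p_1$ is also a solution. So if $p_1\ne0$, then $\eta=p+t\varphi$ with $p$ periodic and $\varphi\ne0$ constant. Averaging the equation gives $(\Id-\hat k(0))\langle p\rangle=\hat k'(0)\varphi$, where $\langle p\rangle$ is the mean of $p$. Then $(\Id-\hat k(\lambda))(\varphi+\lambda\langle p\rangle)=O(\lambda^2)$, which contradicts the simplicity of the zero.

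For even $g$ we have $\hat k=\frac K2\operatorname{diag}(J_0-J_2,J_0+J_2)$, where
\[
J_n(\lambda)=\int_\R\frac{z[r_*]^n\,g\,\dd\omega}{\lambda-\ii\omega+Kr_*z[r_*]}\qquad(r_*>0).
\]
The determinant condition above is therefore the stability condition of \cite{DFG18}. We use the following result from that paper (see also \cite[Section~2]{DF18}). For even, unimodal $g$ in their analytic class, which contains the Gaussians, and for every $K>2/(\pi g(0))$, there is a partially locked state satisfying this condition. Applied with coupling $K/2$, it gives the last sentence of Theorem~\ref{thm:separated}.
\end{remark}

\section{Two Lorentzian peaks}\label{sec:lorentz}

Here $\mu=\frac12(\delta_{\Omega+\ii\Delta}+\delta_{-\Omega+\ii\Delta})$. Multiply time by $K/2$ and put
\[
c=1-\frac{4\Delta}K,\qquad\nu=\frac{2\Omega}K.
\]
For a real field $r$ we have $z[r](\cdot,-\bar\omega)=\overline{z[r](\cdot,\omega)}$. Hence standing waves correspond, through $z=z[r_*](\cdot,\Omega+\ii\Delta)$ and $r_*=x$, to the non-constant periodic orbits in the unit disc of
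\begin{equation}\label{eq:planar}
\dot z=\Big(\frac{c-1}2+\ii\nu\Big)z+x(1-z^2),\qquad z=x+\ii y.
\end{equation}
In the variables $q=|z|^2$ and $\psi=2\arg z$ this is the system of \cite{M09},
\begin{equation}\label{eq:polar}
\dot q=q\big(c-q+(1-q)\cos\psi\big),\qquad\dot\psi=2\nu-(1+q)\sin\psi.
\end{equation}
Along a non-constant periodic orbit we have $0<q<1$.

\begin{lemma}\label{lem:rotation}
Along every non-constant periodic orbit, $\dot\psi>0$.
\end{lemma}

\begin{proof}
With $u=\log q$ we have
\[
\ddot u=-(1-q)\sin\psi\,\dot\psi-q(1+\cos\psi)\dot u,\qquad
\ddot\psi=-(1+q)\cos\psi\,\dot\psi-q\sin\psi\,\dot u.
\]
Wherever $\dot\psi\le0$, we have $\sin\psi>0$. So $\dot\psi$ cannot be negative at all times, since $\psi$ would then be both periodic and strictly decreasing.

Suppose that $(t_1,t_2)$ is a component of $\{\dot\psi<0\}$. Then $\ddot\psi(t_1)\le0\le\ddot\psi(t_2)$, which gives $\dot u(t_1)\ge0\ge\dot u(t_2)$. But $\ddot u>-q(1+\cos\psi)\dot u$ on $(t_1,t_2)$, so $\dot u(t_2)>0$. This is a contradiction, and hence $\dot\psi\ge0$.

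At a zero of $\dot\psi$ we would then have $\ddot\psi=0$ and so $\dot u=0$. The orbit would be an equilibrium.
\end{proof}

Both non-trivial Floquet exponents will be controlled by the following inequality. Its proof uses a function with a constant adapted to the orbit.

\begin{lemma}\label{lem:key}
Let $a=c-q-2q\cos\psi$. Along every non-constant periodic orbit of period $T$,
\[
\int_0^Ta\,\dd t<0.
\]
\end{lemma}

\begin{proof}
Let $q_0$ be the point closest to $c$ in the range of $q$. Put
\[
\gamma=\frac\nu{1-q_0^2},\qquad G=\nu-q\sin\psi-\gamma(1-q)^2.
\]
From \eqref{eq:polar},
\begin{align*}
\frac{\dd}{\dd t}(q\sin\psi)&=a\,q\sin\psi+2\nu q\cos\psi,\\
\frac{\dd}{\dd t}(1-q)^2&=-2q(1-q)(c-q)-2q(1-q)^2\cos\psi.
\end{align*}
Therefore
\[
\dot G-aG=(c-q)\big(\gamma(1-q^2)-\nu\big)=\gamma\,(c-q)(q_0^2-q^2).
\]
The right-hand side is non-negative by the choice of $q_0$. It does not vanish identically, because a constant $q$ would force $\cos\psi$ to be constant, contrary to Lemma~\ref{lem:rotation}.

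At a time $t_0$ with $q(t_0)=q_0$ we have
\[
G(t_0)=\frac{2\nu q_0}{1+q_0}-q_0\sin\psi(t_0)=\frac{q_0}{1+q_0}\,\dot\psi(t_0)>0.
\]
Integrating over one period gives $G(t_0)=G(t_0+T)>G(t_0)\exp\int_0^Ta$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lorentz}]
\emph{Linear stability.} Let $\eta$ solve \eqref{eq:linear} on a half-line with at most linear growth. The functions $\zeta_\pm=\zeta[r_*,\eta](\cdot,\pm\Omega+\ii\Delta)$ also grow at most linearly, and $\eta=\frac12(\zeta_++\zeta_-)$. Put
\[
\zeta_\parallel=\tfrac12(\zeta_++\bar\zeta_-),\qquad\zeta_\perp=\tfrac12(\zeta_+-\bar\zeta_-),
\]
so that $\eta=\Re\zeta_\parallel+\ii\,\Im\zeta_\perp$. With $\Gamma=\frac{c-1}2+\ii\nu-2xz$, equation \eqref{eq:zeta} splits into
\[
\dot\zeta_\parallel=\Gamma\zeta_\parallel+(1-z^2)\,\Re\zeta_\parallel,\qquad
\dot\zeta_\perp=\Gamma\zeta_\perp+\ii(1+z^2)\,\Im\zeta_\perp.
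\]
These are two periodic linear systems in $\R^2$. They have the periodic solutions $\dot z$ and $\ii z$ respectively. Since $a=c-3x^2+y^2$, their traces are
\[
c-5x^2+y^2=a-2x^2\qquad\text{and}\qquad c-3x^2-y^2=a-2y^2.
\]
By Liouville's formula and Lemma~\ref{lem:key}, the second Floquet multiplier of each system lies in $(0,1)$. A solution that is not a multiple of the periodic one thus grows exponentially as $t\to-\infty$. Hence $\zeta_\parallel\in\R\dot z$ and $\zeta_\perp\in\R\ii z$, so that $\eta\in\operatorname{span}_\R\{\dot x,\ii x\}=\cN$. Proposition~\ref{prop:liouville} gives linear stability.

\emph{Uniqueness.} The first of the two systems is the linearisation of \eqref{eq:planar}. So every non-constant periodic orbit is asymptotically stable. By Lemma~\ref{lem:rotation} it is a radial graph around the origin.

Two distinct orbits would bound an invariant annulus. Since $\dot\psi$ is affine in $q$, it is positive on this annulus, which therefore contains no equilibrium. Take a non-periodic point of the annulus. By the Poincar\'e--Bendixson theorem its backward orbit accumulates on a periodic orbit. This contradicts the asymptotic stability of that orbit.

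\emph{Existence.} A non-zero equilibrium of \eqref{eq:planar} has $x\ne0$ and gives a partially locked state. Assume that there is none and that $c>0$. On the curve $\cos\psi=(q-c)/(1-q)$ with $c<q<(1+c)/2$ and $\sin\psi>0$, we have $\dot q=0$. Along it, $(1+q)\sin\psi$ takes every value in $(0,1+c)$. Hence $2\nu\ge1+c>1$.

The eigenvalues at the origin are $\frac12(c\pm\sqrt{1-4\nu^2})$, so the origin is repelling. The closed unit disc is forward invariant, and the Poincar\'e--Bendixson theorem gives a periodic orbit. Finally, $K\le2\Omega$ means $\nu\ge1$. Then $\dot\psi>0$ for $0<q<1$, which excludes non-zero equilibria.
\end{proof}

\begin{remark}
Let $\langle\cdot\rangle$ denote the mean over a period. Since $\langle\dot q/q\rangle=0$, we have $\langle a-2y^2\rangle=-\langle q+\cos\psi\rangle$. The proof thus gives $\langle q+\cos\psi\rangle>0$, the inequality checked numerically in \cite[Section~IV\,B]{M09}.
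\end{remark}

\section{Widely separated peaks}\label{sec:separated}

Let $\cR^\chi$ and $\cK^\chi$ be the operators for the distribution $g_0(\cdot-\chi)$ and coupling $K$, defined with the translated measure. For \eqref{eq:bimodal} we have $\cR=\frac12(\cR^\Omega+\cR^{-\Omega})$, and likewise for $\cK$. Passing to a rotating frame in \eqref{eq:riccati} gives
\begin{equation}\label{eq:galilei}
\cR^{\chi+W}[\ee^{\ii Wt}r]=\ee^{\ii Wt}\cR^\chi[r],\qquad
\cK^{\chi+W}[\ee^{\ii Wt}r](\ee^{\ii Wt}\eta)=\ee^{\ii Wt}\cK^\chi[r]\eta.
\end{equation}
The constants in Lemma~\ref{lem:response} are uniform for $|\chi|\le1$. By \eqref{eq:galilei}, part (iii) remains valid along a convergent sequence $\chi_j$.

Halving the coupling has the same effect as halving the field. So the assumption of Theorem~\ref{thm:separated} gives $\rho=\cR^0[\rho/2]$. By Proposition~\ref{prop:liouville} it also gives
\begin{equation}\label{eq:single}
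\eta=\tfrac12\cK^0[\rho/2]\eta\ \text{ on }(-\infty,0],\quad|\eta(t)|=O(1+|t|)
\quad\Longrightarrow\quad\eta\text{ is an imaginary constant}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:separated}]
\emph{Step 1: the stationary equation.} For $(a,\chi)\in\R^2$ near $(\rho,0)$, let
\[
H(a,\chi)=\cR^\chi[a/2]-a\in\C.
\]
This function is continuous and vanishes at $(\rho,0)$. We show that it has an invertible derivative $J$ there.

Let $(a_j,\chi_j)=(\rho,0)+\sigma_j(a_j',\chi_j')$ with $\sigma_j\downarrow0$ and $(a_j',\chi_j')\to(a',\chi')$. The functions $\eta_j=(a_j\ee^{-\ii\chi_jt}-\rho)/\sigma_j$ are uniformly $O(1+|t|)$ and converge to $\eta=a'-\ii\chi'\rho t$. By \eqref{eq:galilei} and Lemma~\ref{lem:response}(ii) and (iii),
\[
\ee^{-\ii\chi_jt}\frac{H(a_j,\chi_j)}{\sigma_j}
=\frac{\cR^0[a_j\ee^{-\ii\chi_jt}/2]-\cR^0[\rho/2]}{\sigma_j}-\eta_j
\longrightarrow\tfrac12\cK^0[\rho/2]\eta-\eta.
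\]
The limit is thus independent of $t$, and it is linear in $(a',\chi')$. This proves differentiability. If the limit is zero, then \eqref{eq:single} gives $a'=\chi'=0$. So $J$ is invertible.

\emph{Step 2: existence.} We look for
\[
r_*=\Re\big(\ee^{\ii Wt}P(t)\big),\qquad W=\Omega-\chi,
\]
with $P$ of period $\pi/W$. For a real field, $\cR^{-\Omega}[r]=\overline{\cR^\Omega[r]}$ because $g_0$ is even. By \eqref{eq:galilei} it therefore suffices to solve
\begin{equation}\label{eq:P}
P=\Psi:=\cR^\chi\big[\tfrac12(P+\ee^{-2\ii Wt}\bar P)\big].
\end{equation}

Let $\Lambda$ be the Lipschitz constant from Lemma~\ref{lem:response}(i) for $|\chi|\le1$. For small $\sigma>0$, consider the triples $(a,\chi,Q)$ such that $|(a-\rho,\chi)|\le\sigma$ and $Q:\R\to\C$ is $\pi$-periodic, vanishes at $0$ and is Lipschitz with constant $\Lambda/(\Omega-1)$. They form a compact convex set in the uniform topology. With $P(t)=a+Q(Wt)$, define a map by
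\[
(a,\chi)\mapsto(a,\chi)-J^{-1}\big(\Psi(0)-a\big),\qquad Q\mapsto\Psi(\cdot/W)-\Psi(0).
\]
It is continuous by Lemma~\ref{lem:response}(iii), and it preserves the conditions on $Q$.

As $\Omega\to\infty$, we have $Q\to0$ uniformly, and $\ee^{-2\ii Wt}\bar P$ tends weakly-$*$ to $0$. By Lemma~\ref{lem:response}(iii), $\Psi(0)-a-H(a,\chi)\to0$ uniformly on the set. For small $\sigma$, Step~1 gives
\[
\big|(a-\rho,\chi)-J^{-1}H(a,\chi)\big|\le\sigma/2.
\]
So the set is mapped into itself for large $\Omega$. Schauder's theorem gives a fixed point, which solves \eqref{eq:P}.

As $\sigma$ is arbitrary, we can choose these solutions so that $\chi\to0$ and $P\to\rho$ uniformly as $\Omega\to\infty$. Moreover, $P$ is $C^1$ and $|\dot P|\le\Lambda$.

\emph{Step 3: separating the peaks.} To a solution $\eta$ of \eqref{eq:linear} we associate the pair
\[
\eta_\pm=\ee^{\mp\ii Wt}\cK^{\pm\Omega}[r_*]\eta,\qquad\text{so that}\qquad
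\eta=\tfrac12\big(\ee^{\ii Wt}\eta_++\ee^{-\ii Wt}\eta_-\big).
\]
By \eqref{eq:galilei} the pair solves
\begin{equation}\label{eq:pair}
\eta_\pm=\tfrac12\cK^{\pm\chi}[\ee^{\mp\ii Wt}r_*]\big(\eta_\pm+\ee^{\mp2\ii Wt}\eta_\mp\big).
\end{equation}
We differentiate the identity $\cR^\Omega[r_*]=\ee^{\ii Wt}P$ and its counterpart for $-\Omega$ along the two symmetries. This shows that the pairs of $\ii r_*$ and $\dot r_*/W$ are
\[
(\ii P,\ \ii\bar P)\qquad\text{and}\qquad
\big(\ii P+\dot P/W,\ -\ii\bar P+\dot{\bar P}/W\big).
\]
Let $\cN_\Omega$ be their real span. They have period $\pi/W\le1$. As $\Omega\to\infty$ they converge uniformly to $(\ii\rho,\ii\rho)$ and $(\ii\rho,-\ii\rho)$, which span $(\ii\R)^2$.

We claim that the following holds for large $\Omega$. If a solution of \eqref{eq:pair} on $(-\infty,0]$ has bounded deviation $d$ from $\cN_\Omega$, with $L=1$, then it belongs to $\cN_\Omega$.

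Otherwise, by \eqref{eq:chain}, there are $\Omega_j\to\infty$ and solutions whose deviations $d_j$ are bounded and not identically zero. Normalise them by $\sup d_j=1$ and pick $t_j\le0$ with $d_j(t_j)\ge1/2$. Subtract the minimiser at $t_j$ and translate $t_j$ to $0$. By \eqref{eq:chain} the resulting pairs are bounded by $2(1+|s|)$ for $s\le0$. By Lemma~\ref{lem:response}(i) they are locally uniformly Lipschitz. So a subsequence converges locally uniformly.

Along this subsequence, the translates of $\ee^{\mp\ii Wt}r_*$ tend weakly-$*$ to $\rho/2$, and those of $\ee^{\mp2\ii Wt}\eta_\mp$ tend weakly-$*$ to $0$. By Lemma~\ref{lem:response}(iii), both components of the limit solve the equation in \eqref{eq:single}. The limit is therefore a constant in $(\ii\R)^2$, and hence a uniform limit of elements of $\cN_{\Omega_j}$. This gives $d_j(t_j)\to0$, a contradiction.

\emph{Step 4: linear stability.} By the claim, every solution of \eqref{eq:linear} that is bounded for $t\le0$ lies in $\cN_\C$. Let $\eta=\ee^{\lambda t}(p_0+tp_1)$ be as in Definition~\ref{def:stable}, with $T=2\pi/W$. Then
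\[
\varphi=\ee^{\lambda t}p_1=T^{-1}\big(\ee^{-\lambda T}\eta(\cdot+T)-\eta\big)
\]
is such a bounded solution, so $\varphi\in\cN_\C$. Moreover, $\eta-t\varphi$ is bounded for $t\le0$.

Take real and imaginary parts. The kernels have a finite first moment, so the pair of $\eta$ differs by a bounded function from $t$ times the pair of $\varphi$. Its deviation from $\cN_\Omega$ is therefore bounded, and the claim gives $\eta\in\cN_\C$.
\end{proof}

\section{Closing the bootstrap}\label{sec:bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:bootstrap}]
The deviation $d$ is continuous and vanishes for $t\le0$. For an integer $j\ge1$ put
\[
D_j(t)=\max_{0\le s\le t}\,(1+s/j)^b\,d(s).
\]
We claim that there is a $j$ such that, for every solution of \eqref{eq:volterra} as in the statement and every $t\ge0$,
\begin{equation}\label{eq:bootstrap}
D_j(t)\le1/j\quad\Longrightarrow\quad D_j(t)\le j\varepsilon.
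\end{equation}
This suffices. Indeed, $D_j$ is continuous and $D_j(0)=0$. So for $\varepsilon\le1/(2j^2)$ we obtain $D_j(t)\le j\varepsilon$ for all $t$.

Suppose that \eqref{eq:bootstrap} fails for every $j$. Then there are solutions $r_j$, with forcing $F_j$, constant $\varepsilon_j$ and deviation $d_j$, and times $t_j$ at which the maximum is attained, such that
\[
j\varepsilon_j<(1+t_j/j)^b\,\delta_j\le1/j,\qquad\delta_j:=d_j(t_j).
\]
For $s\le0$ we have $1+t_j/j\le(1+(t_j+s)_+/j)(1+|s|/j)$. Hence
\[
d_j(t_j+s)\le\delta_j(1+|s|/j)^b,\qquad
|F_j(t_j+s)|\le\frac{\delta_j}j(1+|s|/j)^b.
\]

Translate $t_j$ to $0$. Let $p_j\in\cM$ be the minimiser at that time, and set
\[
\eta_j=\frac{\cR[r_j]-p_j}{\delta_j},\qquad\phi_j=\frac{F_j}{\delta_j},
\qquad\text{so that}\qquad r_j-p_j=\delta_j(\eta_j+\phi_j).
\]
By \eqref{eq:chain}, for $s\le0$,
\begin{equation}\label{eq:growth}
|\eta_j(s)|\le C(1+|s|)(1+|s|/j)^b,\qquad|\phi_j(s)|\le j^{-1}(1+|s|/j)^b.
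\end{equation}
Since $p_j=\cR[p_j]$, Lemma~\ref{lem:response}(ii) gives the exact Volterra equation
\[
\eta_j=\int_0^1\cK\big[p_j+\sigma(r_j-p_j)\big](\eta_j+\phi_j)\,\dd\sigma,
\]
in which the whole nonlinearity lies in the kernel.

Both bounds in \eqref{eq:growth} are at most $C(1+|s|)^{b+1}$, and $b+1<m-2$. By Lemma~\ref{lem:response}(i), the $\eta_j$ are locally uniformly Lipschitz. Along a subsequence, $\eta_j\to\eta$ locally uniformly and $p_j\to p\in\cM$ in $C^1$. Also $\phi_j\to0$ and $r_j-p_j\to0$ locally uniformly. Lemma~\ref{lem:response}(iii) and \eqref{eq:growth} give
\[
\eta=\cK[p]\eta\ \text{ on }(-\infty,0],\qquad|\eta(s)|\le C(1+|s|).
\]
By Proposition~\ref{prop:liouville} and the symmetries, $\eta=\alpha\,\ii p+\tau\dot p$ for some $\alpha,\tau\in\R$.

Now consider the competitor $\tilde p_j=\ee^{\ii\alpha\delta_j}p_j(\cdot+\tau\delta_j)\in\cM$. Since $r_*$ is $C^1$, we have $(\tilde p_j-p_j)/\delta_j\to\eta$ uniformly. Therefore
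\[
\sup_{[-2T,0]}|\cR[r_j]-\tilde p_j|=o(\delta_j).
\]
This contradicts the definition of $\delta_j>0$ as a minimum over $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $r$ by $r_*$ to negative times. By Lemma~\ref{lem:transport} it satisfies \eqref{eq:volterra}. Proposition~\ref{prop:bootstrap} then gives $d(t)\le C\varepsilon(1+t)^{-b}$.

Let $p_{lT}\in\cM$ be the minimisers at the times $lT$, with $p_0=r_*$. Since $b>1$, \eqref{eq:chain} shows that they converge uniformly to some $p_\infty=\ee^{\ii\alpha}r_*(\cdot+\tau)$, and that
\[
\|p_{lT}-p_\infty\|_\infty\le C\varepsilon(1+l)^{1-b}.
\]
The case $l=0$ is the second estimate of the theorem. For $l=\lceil t/T\rceil$ we get the first:
\[
|r(t)-p_\infty(t)|\le|F(t)|+d(lT)+\|p_{lT}-p_\infty\|_\infty\le C\varepsilon(1+t)^{1-b}.
\]

It remains to prove the weak convergence. By Lemma~\ref{lem:response}(ii) and \eqref{eq:E}, we have $z[r](t,\omega)^\ell-z[p_\infty](t,\omega)^\ell\to0$ for all $\omega\in\HH$ and $\ell\ge1$. These functions are bounded in $H^\infty(\HH)$, and the Poisson kernels span a dense subspace of $L^1(\R)$. So their boundary values tend weakly-$*$ to $0$.

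Together with Lemma~\ref{lem:transport}, this gives
\[
\int\ee^{\ii\ell\theta+\ii\xi\omega}\,\dd\big(f(t)-f[p_\infty](t)\big)\to0\qquad\text{for all }\ell\ge1,\ \xi\in\R.
\]
The case $\ell<0$ follows by conjugation. For $\ell=0$ the integral vanishes, since the marginals agree. The common marginal also makes both families tight, so the difference tends weakly to $0$. Finally, $f[p_\infty](t,\theta,\omega)=f_*(t+\tau,\theta-\alpha,\omega)$.
\end{proof}

\end{document}
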